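\documentclass[12pt]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{lemma}[thrm]{Lemma}
\newtheorem{prop}[thrm]{Proposition}
\newtheorem{cor}[thrm]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Hy}{\mathbf{H}^4}
\newcommand{\eps}{\varepsilon}

\begin{document}

\begin{abstract}
We show that, for every $n\ge 73$, the sphere $S^{4n+3}$ carries a smooth quaternionic contact
structure, not conformal to the standard one, for which the set of solutions of the quaternionic
contact Yamabe equation is not compact. Neither the maxima nor the volumes of the solutions are
bounded.
\end{abstract}

\title[Blow-up for the quaternionic contact Yamabe equation]
{Blow-up for the quaternionic contact Yamabe equation}
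\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Quaternionic contact (QC) structures were discovered by Biquard \cite{Biq1} as the geometry induced
at infinity by quaternionic K\"ahler metrics modelled on the quaternionic hyperbolic space. On a
manifold of dimension $4n+3$, such a structure is a distribution $H$ cut out by three 1-forms
$\eta=(\eta_1,\eta_2,\eta_3)$ whose differentials make $H$ a quaternionic Hermitian bundle (the
precise definition is in Section~\ref{s:review}). Multiplying $\eta$ by a positive function does not
change $H$, so this is a conformal geometry. Each representative $\eta$ determines a linear
connection, a contact form on the twistor space \cite{DIM}, and a QC scalar curvature.

The QC Yamabe problem asks for the representatives of constant QC scalar curvature. On a compact
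manifold, W.~Wang \cite{Wang} proved that one exists if the Yamabe constant is smaller than that of
the sphere. Ivanov and Petkov \cite{IP} established this inequality for all structures which are not
locally conformally flat. On the standard sphere all solutions were found by Ivanov, Minchev and
Vassilev \cite{IMV3}. They form one orbit of the non-compact automorphism group, and they all have the
same volume once the curvature is fixed. The next question is whether the standard sphere is the only
compact QC manifold whose set of solutions is not compact.

In Riemannian geometry this is the compactness conjecture of Schoen. Khuri, Marques and Schoen
\cite{KMS} proved it up to dimension 24, given the positive mass theorem. Counterexamples of finite
regularity were found in \cite{AM,BeM}. Smooth ones were constructed by Brendle \cite{Br} in
dimensions at least 52 and by Brendle and Marques \cite{BrM} in dimensions 25 to 51, and Gong and Li
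\cite{GL} obtained solutions of unbounded volume. In CR geometry there is a counterexample on $S^3$
\cite{AP}; see \cite{APH} for compactness in dimension five and for the equivariant problem. We are not
aware of any earlier example of blow-up on a compact QC manifold other than the standard sphere.

In this paper we prove (Theorem~\ref{main_thrm}) that compactness fails in QC geometry. For each
$n\ge73$ we construct a smooth QC structure on $S^{4n+3}$, as close to the standard one as we wish,
with the following property. For every integer $N\ge1$ its conformal class contains a sequence of
structures of constant QC scalar curvature $16n(n+2)$ whose conformal factors blow up and whose
volumes tend to $N$ times the volume of the standard sphere.

The Riemannian examples are made by cutting off polynomial perturbations of the flat metric. This is
not available here. For $n\ge2$ a QC structure is a solution of an overdetermined non-linear system,
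which a cut-off destroys, and the deformations of the sphere \cite{LeB,Biq2} are not explicit in
general. We use instead a reduction to dimension four. To a conformally compact self-dual Einstein
manifold $(Y,h)$ we attach a compact QC manifold with $Sp(n)$ symmetry; this is a boundary version of
the quaternionic join of Swann \cite{Sw}. For invariant functions the QC Yamabe equation becomes a
subcritical semilinear equation on $Y$ (Section~\ref{s:join}). Self-dual Einstein metrics with torus
symmetry are governed by a linear equation \cite{CP,CS}. This allows us to find one on the 4-ball,
smooth up to the boundary, whose Weyl tensor almost vanishes on a sequence of tori which approach the
boundary very fast (Section~\ref{s:toric}). Finally, we compute the energy of a bubble on $Y$ to
second order. It is given by an explicit average of the squared norm of the Weyl tensor, and each of
the tori traps a solution (Section~\ref{s:main}).

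The idea of placing a bubble far below the scale of a polynomial perturbation is Brendle's \cite{Br}.
The finite-dimensional reduction is the usual one, as in \cite{AM,BeM}, and spikes located by
curvature invariants occur in \cite{MP}. We do not claim that the bound $n\ge73$ is optimal, and we
do not decide the question in lower dimensions.

\section{Quaternionic contact manifolds and the Yamabe equation}\label{s:review}

We collect here the facts on QC geometry which will be needed. They can be found in
\cite{Biq1,IMV1,IMV2,IV}.

Let $M$ be a manifold of dimension $4n+3$, $n\ge2$. All QC structures in this paper are given by a
global $\R^3$-valued 1-form $\eta=(\eta_1,\eta_2,\eta_3)$. This means that $H=\ker\eta$ has rank $4n$
and carries a positive definite metric $g$ and almost complex structures $I_1,I_2,I_3$ such that
$$I_1I_2=-I_2I_1=I_3,\qquad d\eta_s(X,X')=2g(I_sX,X'),\quad X,X'\in H.$$
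The metric and the $I_s$ are recovered algebraically from the three non-degenerate forms $d\eta_s|_H$.

\medskip
{\bf Convention}.
\begin{enumerate}
\item[a)] In Sections~\ref{s:review} and \ref{s:join}, $(i,j,k)$ is a cyclic permutation of $(1,2,3)$,
the indices $s,s'$ run over $\{1,2,3\}$, and $e_1,\dots,e_{4n}$ is an orthonormal basis of $H$.
\item[b)] We put $a=n+1$ and $p=1+1/a$. In terms of the homogeneous dimension $Q=4n+6$, we have
$a=(Q-2)/4$ and $p=(Q+2)/(Q-2)$.
\item[c)] $\HH$ denotes the quaternions, and $\Hy$ the real hyperbolic 4-space of curvature $-1$.
\end{enumerate}
\medskip

The Reeb fields $\xi_s$ are characterized by
\begin{equation}\label{reeb}
\eta_s(\xi_{s'})=\delta_{ss'},\qquad (\imath_{\xi_s}d\eta_{s'}+\imath_{\xi_{s'}}d\eta_s)|_H=0 .
\end{equation}
Let $\omega_s$ be the 2-form which equals $\frac12d\eta_s$ on $H$ and annihilates the Reeb fields. The
Biquard connection satisfies $\nabla I_i=-\alpha_j\otimes I_k+\alpha_k\otimes I_j$ for certain 1-forms
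$\alpha_s$. Write its QC scalar curvature as $Scal=8n(n+2)S$. Then (see \cite[Sections 2 and 4]{IMV2})
\begin{gather}
d\eta_i=2\omega_i-\eta_j\wedge\alpha_k+\eta_k\wedge\alpha_j-S\,\eta_j\wedge\eta_k,\label{streq}\\
\sum_{l=1}^{4n}(d\alpha_1+\alpha_2\wedge\alpha_3)(e_l,I_1e_l)=-8nS.\label{trace}
\end{gather}
The standard structure on the unit sphere of $\HH^{n+1}$ is $\eta_s=\langle I_sq,dq\rangle$. It has
$S=2$.

The sub-Laplacian $\Delta_b$ is the operator associated with the horizontal Dirichlet integral and
the volume form $Vol_\eta=\eta_1\wedge\eta_2\wedge\eta_3\wedge\omega_1^{2n}$. The operator
$-\Delta_b+2naS$ is conformally covariant. If $\bar\eta=v^{1/a}\eta$, then
$Vol_{\bar\eta}=v^{p+1}Vol_\eta$, and $\bar\eta$ has QC scalar curvature $16n(n+2)$ exactly when $v$
solves the \emph{QC Yamabe equation}
\begin{equation}\label{yamabe}
-\Delta_bv+2naS\,v=4na\,v^p .
\end{equation}
On a compact manifold, a non-negative weak solution $v\ne0$ in the Folland--Stein space
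$\{v\in L^2:|\nabla v|\in L^2\}$ is smooth and positive. This follows from Moser iteration and
subelliptic estimates, as in the CR case \cite{JL}; see \cite{Wang,IV}.

We shall also use the theorem of \cite{IMV3}: a structure of constant QC scalar curvature in the
conformal class of the standard sphere is, up to a constant factor, the image of the standard one
under a QC automorphism.

\section{The quaternionic contact manifold of a self-dual Einstein manifold}\label{s:join}

Let $\bar Y$ be a compact oriented 4-manifold with boundary and with interior $Y$. Let $\bar h$ be a
smooth metric on $\bar Y$, and let $f$ be a smooth function, positive on $Y$ and vanishing exactly to
first order on $\partial Y$. We assume that
\begin{equation}\label{sde}
h=f^{-2}\bar h\quad\text{satisfies}\quad Ric=-3h,\qquad W^+=0,
\end{equation}
and that $\Lambda^+\bar Y$ is trivial. Choose a quaternionic triple $I_1,I_2,I_3$ of self-dual
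orthogonal almost complex structures, smooth on $\bar Y$. Let $\Omega_s=h(I_s\cdot,\cdot)$, and define
$\beta_s$ by $\nabla^hI_i=-\beta_j\otimes I_k+\beta_k\otimes I_j$. Define $\bar\beta_s$ in the same way
from $\bar h$. By \eqref{sde} and the conformal change of the Levi-Civita connection,
\begin{equation}\label{beta}
d\beta_i+\beta_j\wedge\beta_k=\Omega_i,\qquad \beta_s=\bar\beta_s+f^{-1}df\circ I_s .
\end{equation}
In particular $f\beta_s$ is smooth on $\bar Y$. Set
\begin{equation}\label{defM}
M=\{(y,q)\in\bar Y\times\HH^n:\ |q|^2=f(y)\},\qquad
\eta_s=\langle I_sq,dq\rangle+\tfrac12f\beta_s .
\end{equation}
Then $M$ is a closed manifold of dimension $4n+3$. Its open subset $M_0=\{q\ne0\}$ is identified with
$Y\times S^{4n-1}$. If $\bar Y=\{|Z|\le2\}$ is a Euclidean ball and $f=1-|Z|^2/4$, then $Y=\Hy$ and
$(M,\eta)$ is the standard sphere, with coordinates $(Z/2,q)$.

\begin{lemma}\label{L-join}
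The form $\eta$ defines a smooth QC structure on $M$. On $M_0$, the structure $\theta=f^{-1}\eta$ has
$S=2(n-2)/n$, its volume form is a constant multiple of the product volume form, and
$\Delta_bu=4\Delta_hu$ for every function $u$ on $Y$.
\end{lemma}

\begin{proof}
Let $\sigma_s$ be the standard forms on $S^{4n-1}$. They satisfy
$d\sigma_i=2\omega^0_i+2\sigma_j\wedge\sigma_k$, where the $\omega_s^0$ are the horizontal fundamental
forms. We have $\theta_s=\sigma_s+\frac12\beta_s$, so \eqref{beta} gives
\begin{equation}\label{dtheta}
d\theta_i=2\omega_i-\theta_j\wedge\beta_k+\theta_k\wedge\beta_j+2\theta_j\wedge\theta_k,\qquad
\omega_i=\omega_i^0+\tfrac14\Omega_i .
\end{equation}
The kernel of $\theta$ projects isomorphically onto $TY\oplus\ker\sigma$. Hence $\theta$ is a QC
structure, and its horizontal metric is the sum of $\frac14h$ and the round metric on $\ker\sigma$.
The claims on the volume form and on $\Delta_b$ follow.

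By \eqref{dtheta}, the Reeb fields of $S^{4n-1}$ satisfy \eqref{reeb}. Comparing \eqref{dtheta} with
\eqref{streq}, we get $\alpha_s=\beta_s-(1+\frac12S)\theta_s$. Thus
$d\alpha_1+\alpha_2\wedge\alpha_3=\Omega_1-(2+S)\omega_1$ on $H$. Now \eqref{trace} reads
$16-4n(2+S)=-8nS$, which gives $S=2(n-2)/n$.

At a point with $q=0$ we have $TM=T\partial Y\oplus\HH^n$ and $\eta_s=\frac12df\circ I_s$. These three
forms are independent on $T\partial Y$. Hence $H=\HH^n$ at this point, and the $\frac12d\eta_s|_H$ are
the standard K\"ahler forms of $\HH^n$. So $H$ has constant rank and the forms $d\eta_s|_H$ are
non-degenerate on all of $M$. Therefore $g$ and the $I_s$ extend smoothly from $M_0$ to $M$.
\end{proof}

By Lemma~\ref{L-join}, the Yamabe equation of $\theta$ for a function $u$ on $Y$ is
\begin{equation}\label{eqY}
Lu:=-\Delta_hu+a(a-3)u=a(a-1)u^p .
\end{equation}
From now on $a>3$. The manifold $Y$ is complete and has bounded geometry, and $2<p+1<4$. Hence
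$H^1(Y)\subset L^{p+1}(Y)$.

\begin{lemma}\label{L-lift}
If $u\in H^1(Y)$ is a positive solution of \eqref{eqY}, then $v=f^{-a}u$ extends to a smooth positive
solution of \eqref{yamabe} on $(M,\eta)$. The volume of $v^{1/a}\eta$ is $c_n\int_Yu^{p+1}$, where
$c_n$ depends only on $n$.
\end{lemma}

\begin{proof}
Since $v^{1/a}\eta=u^{1/a}\theta$, the function $v$ solves \eqref{yamabe} on $M_0$, and the volume is as
stated. Approximate $u$ in $H^1(Y)$ by compactly supported functions $u_l$. By conformal covariance,
the functions $f^{-a}u_l$ form a Cauchy sequence for the quadratic form of $-\Delta_b+2naS$ on
$(M,\eta)$. They also form a Cauchy sequence in $L^{p+1}(M)$. Hence $v$ lies in the Folland--Stein
space. A cut-off function of $|q|/\delta$ has Dirichlet integral $O(\delta^{4n-2})$, so test functions
supported in $M_0$ are dense in this space. Thus $v$ is a weak solution on $M$, and so it is smooth
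and positive.
\end{proof}

\section{Self-dual Einstein metrics with prescribed zeros of the Weyl tensor}\label{s:toric}

Let $w=t+i\varrho$ be the coordinate on the upper half-plane, and let $f$ be a real solution of
\begin{equation}\label{eqf}
f_{tt}+f_{\varrho\varrho}=f_\varrho/\varrho .
\end{equation}
With two further coordinates $\psi_1,\psi_2$, put
\begin{equation}\label{CP}
\begin{gathered}
\bar h=\Lambda|dw|^2+\Lambda^{-1}|\Theta|^2,\\
\Lambda=f_t^2+f_\varrho^2-ff_\varrho/\varrho,\qquad
\Theta=f\,d\psi_1-2f_w(d\psi_2+w\,d\psi_1).
\end{gathered}
\end{equation}
Calderbank and Pedersen \cite[Theorem 1.1]{CP} proved that, where $f\ne0$ and $\Lambda>0$, the metric
$h=f^{-2}\bar h$ is Einstein and one half of its Weyl tensor $W$ vanishes. (Their eigenfunction is
$f/\sqrt\varrho$.) On $\{f=0\}$ we have $|df|_{\bar h}=1$, so the Einstein constant is $-3$. We choose
the orientation for which $W^+=0$.

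\medskip
\noindent{\bf Notation}. We regard $w,\psi_1,\psi_2$ as coordinates on $\C^2$ through
$$Z_1=r_1e^{i\vartheta_1},\quad Z_2=r_2e^{i\vartheta_2},\qquad w=\tfrac14(r_1+ir_2)^2,\qquad
\psi_1=\vartheta_1+\vartheta_2,\quad\psi_2=\vartheta_1-\vartheta_2 .$$
The torus $T^2$ acts by rotating $Z_1$ and $Z_2$. For $f_0=1-|w|=1-|Z|^2/4$, the metric \eqref{CP} is
the Euclidean one. Let $\mathcal V$ be the space of smooth real functions $V$ on
$\{|w|\le\frac32,\ t\le1\}$ which are even in $\varrho$ and satisfy
$V_{tt}+V_{\varrho\varrho}+3V_\varrho/\varrho=0$. For $V\in\mathcal V$, the function
$$f=f_0+P,\qquad P=\varrho^2V,$$
solves \eqref{eqf}. The $C^k$ norms of $V$ are taken on the compact set above.

\begin{lemma}\label{L-smooth}
If $V$ is small in a suitable $C^k$ norm, then $\bar Y=\{f\ge0\}$ is a smooth closed ball in $\C^2$,
the metric $\bar h$ extends smoothly to $\bar Y$, and \eqref{sde} holds. As $V\to0$ in $C^\infty$, the
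pair $(f,\bar h)$ tends to $(f_0,|dZ|^2)$ in $C^\infty$.
\end{lemma}

\begin{proof}
Call a function \emph{regular} if it is a smooth function of $(r_1^2,r_2^2)$. The functions $t$,
$\varrho^2$ and $|w|$ are regular. By Whitney's theorem on even functions, so are $V$, $V_t$ and
$V_\varrho/\varrho$. Extend $V$ smoothly across $t=1$. For $t\ge1$ and $|w|\le\frac32$ we have
$|w|-1\ge\frac25\varrho^2$. So, for small $V$, the set $\{f\ge0\}$ is a ball contained in $\{t\le1\}$,
where \eqref{eqf} holds.

The function
$$\lambda=|w|\Lambda=1+P-2(tP_t+\varrho P_\varrho)+|w|\,(P_t^2+P_\varrho^2-fP_\varrho/\varrho)$$
is regular and close to $1$, and $\Lambda|dw|^2=\lambda(dr_1^2+dr_2^2)$. Next,
$\Theta=d\psi_1+\bar w|w|^{-1}d\psi_2+\Theta'$. The coefficients of $\mathrm{Re}\,\Theta'$ are
$\varrho^2$ times regular functions, and those of $\mathrm{Im}\,\Theta'$ are $\varrho$ times regular
functions. Hence $|w||\Theta|^2$ differs from $r_1^2d\vartheta_1^2+r_2^2d\vartheta_2^2$ by $\varrho^2$
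times a form with regular coefficients. Therefore
$$\Lambda^{-1}|\Theta|^2=g_1r_1^2d\vartheta_1^2+g_2r_2^2d\vartheta_2^2
+2g_0r_1^2r_2^2\,d\vartheta_1d\vartheta_2$$
with regular $g_0,g_1,g_2$, where $g_2=1/\lambda$ for $r_1=0$ and $g_1=1/\lambda$ for $r_2=0$. Since
$\mathrm{Re}\,\Theta\wedge\mathrm{Im}\,\Theta=-\varrho\Lambda\,d\psi_1\wedge d\psi_2$, the determinant
of this form does not depend on $V$. That is, $g_1g_2-r_1^2r_2^2g_0^2=1$. It follows that
$g_l=\lambda$ for $r_l=0$, $l=1,2$. The forms $\tau_l=r_l^2d\vartheta_l$ are smooth on $\C^2$, and so is
$$\bar h=\lambda|dZ|^2+\frac{g_1-\lambda}{r_1^2}\,\tau_1^2+\frac{g_2-\lambda}{r_2^2}\,\tau_2^2
+2g_0\,\tau_1\tau_2 .$$
All the coefficients depend continuously on $V$, and \eqref{sde} extends to the axes by continuity.
\end{proof}

We write $|j^lP|$ for the norm of the $l$-jet of $P$ at a point.

\begin{lemma}\label{L-weyl}
Let $|w_0|=1$ and $\mathrm{Im}\,w_0>0$. There are $c,C>0$, depending only on $w_0$, such that at the
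points of $Y$ where $|w-w_0|$ and $|j^3P|$ are less than $1/C$,
$$\big|\,|W|_h-cf^3|P_{www}|\,\big|\le Cf^3\big(|j^2P|+|w-w_0|\,|j^3P|+|j^3P|^2\big).$$
\end{lemma}

\begin{proof}
Equation \eqref{eqf} expresses each mixed derivative of $f$ with respect to $w,\bar w$ through
derivatives of lower order. So the 3-jet of a solution is given by
$\mathbf j=(f,f_w,f_{ww},f_{www})\in\R\times\C^3$, and every such jet is realized by a local solution.
In the orthonormal frame provided by \eqref{CP}, the components of the Weyl tensor $\bar W$ of $\bar h$
are smooth functions of $(w,\mathbf j)$ on $\{\Lambda>0\}$.

Since $f^{-2}\bar h$ is Einstein, the contraction of $\bar W$ with the gradient of $f$ is, up to sign,
$f$ times the Cotton tensor of $\bar h$. In dimension four, contraction with a non-zero vector is
injective on Weyl tensors. Hence $\bar W=0$ where $f=0$. Consequently, the components of $W$ in an
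$h$-orthonormal frame have the form $f^3\,\mathcal C(w,\mathbf j)$ with $\mathcal C$ smooth. The
function $\mathcal C$ vanishes on the jets of $f_0$. By Taylor's formula, it suffices to show that at
the jet of $f_0$ at $w_0$ the derivative of $\mathcal C$ with respect to $f_{www}$ multiplies the norm
by a constant $c>0$.

Let $e$ be the $h$-unit vector in the direction $\partial_t$, and let $E=W(\cdot,e)e$. As $W^+=0$, the
map $W\mapsto E$ is an isometry up to a constant factor. The reflection
$(\psi_1,\psi_2)\mapsto(-\psi_1,-\psi_2)$ is an isometry of $h$, so $E$ preserves the tangent planes of
the orbits. Being trace-free, $E$ is determined by its restriction to these planes. With
$\mu=d\psi_2+w\,d\psi_1$, the orbit part of $\bar h$ is
$$G=\Lambda^{-1}|\Theta|^2=\frac{|\mu+\kappa\bar\mu|^2}{1-|\kappa|^2},\qquad
\kappa=\frac{f}{4i\varrho f_w-f}.$$
Modulo terms which involve only the 2-jet of $f$, the restriction of $E$ is
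$-\frac12f^2\Lambda^{-1}G^{-1}G_{tt}$. Modulo such terms, $G_{tt}$ is the variation of $G$ caused by
the variation
$$\kappa_{tt}\equiv-4i\varrho f\,(4i\varrho f_w-f)^{-2}f_{www}$$
of $\kappa$. A variation of $\kappa$ changes $G$ by a trace-free tensor whose norm is proportional to
the modulus of the variation. Thus the part of $E$ which contains $f_{www}$ has norm $f^3|f_{www}|$
times a factor which stays positive at $f=0$.
\end{proof}

We want to prescribe the jets of $V$ at infinitely many points of the unit circle. Let
$\mathcal V_0\subset\mathcal V$ consist of the functions which vanish to infinite order at $w=1$. For
$\mathrm{Im}\,w_0>0$, put
$$\mathcal J_{w_0}V=(V,\partial_wV,\dots,\partial_w^4V)(w_0)\in\R\times\C^4=\R^9 .$$

\begin{lemma}\label{L-interp}
Let $w_1,\dots,w_{j-1}$ be points of the open upper unit half-circle such that
$\mathcal J=(\mathcal J_{w_1},\dots,\mathcal J_{w_{j-1}})$ maps $\mathcal V_0$ onto $\R^{9(j-1)}$. For
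every $k$ there is $m$ with the following property. If $\delta>0$ is small and
$w_0=\sqrt{1-\delta^2}+i\delta$, then for each $\mathbf j\in\R^9$ there is $V\in\mathcal V_0$ with
$$\mathcal JV=0,\qquad \mathcal J_{w_0}V=\mathbf j,\qquad \|V\|_{C^k}\le\delta^{-m}|\mathbf j| .$$
\end{lemma}

\begin{proof}
Let $\Phi(\tau)=\tau^l\exp(-\tau^{-1/2})$, $l\ge0$. This function is smooth on
$\{\mathrm{Re}\,\tau\ge0\}$, holomorphic inside, and flat at $0$. The integral
$$V_\Phi=\int_{-1}^1\Phi(1-t+is\varrho)\sqrt{1-s^2}\,ds$$
is real, smooth for $t\le1$ and even in $\varrho$. An integration by parts shows that
$V_\Phi\in\mathcal V_0$.

We claim that the jets $\mathcal J_{1+i}V_\Phi$ span $\R^9$. For $0\le\nu\le4$, the number
$\partial_w^\nu V_\Phi(1+i)$ is a non-zero constant times the value on $\Phi(is)$ of the distribution
$$D_\nu(s)=\frac{d^\nu}{ds^\nu}\big[(1-s)^\nu\sqrt{1-s^2}\,\big],$$
supported in $[-1,1]$. Likewise, $\partial_{\bar w}^\nu$ corresponds to $D_\nu(-s)$. For $\nu\ge1$, the
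function $D_\nu$ is bounded near $s=1$ and has a singularity of exact order $(1+s)^{1/2-\nu}$ at
$s=-1$. So the nine functions $D_0(s)$, $D_\nu(\pm s)$ are linearly independent on $(-1,1)$. If the
claim fails, a non-trivial combination $D$ of these distributions annihilates all the $\Phi(is)$.
Then $\exp(-(is)^{-1/2})D$ annihilates all polynomials, and so it is zero. Hence $D=0$ on
$(-1,1)\setminus\{0\}$, a contradiction.

Choose nine of the functions $\Phi$ whose jets form a basis, and let $V_{1,\delta},\dots,V_{9,\delta}$
be the elements of $\mathcal V_0$ obtained from $\Phi(\tau/\delta)$. Their $C^k$ norms grow at most
like a power of $1/\delta$. The dilation by $1/\delta$ centred at $1$ sends $w_0$ to a point which
tends to $1+i$. Hence the matrix of the jets $\mathcal J_{w_0}V_{l,\delta}$ has bounded inverse as
$\delta\to0$. Fix a linear right inverse $T:\R^{9(j-1)}\to\mathcal V_0$ of $\mathcal J$, and replace
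$V_{l,\delta}$ by $V_{l,\delta}-T\mathcal JV_{l,\delta}$. The corrections lie in a fixed
finite-dimensional subspace of $\mathcal V_0$, and their coefficients grow at most like a power of
$1/\delta$. So their jets at $w_0$ are $O(\delta^\infty)$, and the inverse matrix remains bounded.
\end{proof}

We use the model $\Hy=\{(x,y,y'):x>0,\ y\in\R,\ y'\in\R^2\}$ with the metric
$x^{-2}(dx^2+dy^2+|dy'|^2)$.

\begin{prop}\label{P-Y}
There is $V\in\mathcal V$, arbitrarily small in any given $C^k$ norm, such that $(Y,h)$ has sectional
curvature in $[-1.1,-0.9]$ and the following holds. There are points $o_j\in Y$ with $f(o_j)\to0$ and
positive numbers $\eps_j\to0$ such that:
\begin{enumerate}[(a)]
\item There are charts $(x,y,y')$ around $o_j=(1,0,0)$, exhausting $\Hy$, in which $T^2$ acts by
translations of $y'$, the metric $h$ converges in $C^3_{loc}$ to the hyperbolic metric, and
$$\eps_j^{-2}|W|^2\longrightarrow x^6\big((x-1)^2+y^2\big)\quad\text{locally uniformly.}$$
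\item $|W|\le C\eps_je^{11\,d(o_j,\cdot)}$ on $Y$, with $C$ independent of $j$.
\item If $\gamma$ is a non-trivial rotation of $Z_1$, then
$d(o_j,\gamma o_j)\ge0.18\log(1/\eps_j)-C_\gamma$.
\end{enumerate}
\end{prop}

\begin{proof}
Fix a large $k$ and a small $\epsilon$. By Lemma~\ref{L-smooth}, we may assume that
$\|V\|_{C^k}\le\epsilon$ implies the curvature bound, as well as $|W|\le1$, $|df|_{\bar h}\le1.1$, and
that $w$ is $1.1$-Lipschitz with respect to $\bar h$.

We construct $V=\sum V_j$, with $V_j\in\mathcal V_0$ and $\|V_j\|_{C^{k+j}}\le2^{-j}\epsilon$, together
with points $w_j\to1$ of the unit half-circle and positive numbers $\mu_j,x_j$. In the coordinate
$\zeta=i(1-w/w_j)$, we require that at $w_j$
\begin{equation}\label{jets}
P=\partial_\zeta P=\partial_\zeta^2P=0,\qquad \partial_\zeta^3P=-i\mu_jx_j,\qquad
\partial_\zeta^4P=\mu_j .
\end{equation}
This amounts to prescribing $\mathcal J_{w_j}V$. Suppose that the first $j-1$ steps are done. The
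function $V_1+\dots+V_{j-1}$ is flat at $1$, so its jet at the point $w_0$ of Lemma~\ref{L-interp} is
$O(\delta^\infty)$. By that lemma, for small $\delta$ this jet can be cancelled by a function of
$C^{k+j}$ norm at most $2^{-j-1}\epsilon$, without changing the jets at $w_1,\dots,w_{j-1}$. Fix such a
point $w_j=w_0$ with $\delta<1/j$. If $\mu_j$ is small, then for any $x_j\le1$ a second correction of
the same size achieves \eqref{jets}. Let $V_j$ be the sum of the two corrections. The surjectivity
hypothesis of Lemma~\ref{L-interp} now holds for $w_1,\dots,w_j$. The later terms do not change
\eqref{jets}.

We still have to choose $x_j$. Below, $C_j$ and the constants in $O_j$ depend only on $w_j$, because
the final $V$ satisfies $\|V\|_{C^k}\le\epsilon$. By \eqref{jets} and \eqref{eqf}, near $w_j$,
$$\partial_\zeta^3P=\mu_j(\zeta-ix_j)+O_j\big((x_j+|\zeta|)^2\big),\qquad
|j^2P|=O_j\big((x_j+|\zeta|)^2\big),$$
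and $|j^3P|=O_j(x_j+|\zeta|)$. Lemma~\ref{L-weyl} gives a constant $c_j>0$ such that
$$\big|\,|W|-c_j\mu_jf^3|\zeta-ix_j|\,\big|\le C_jf^3(x_j+|\zeta|)^2 .$$
Put $\eps_j=c_j\mu_jx_j^4$. Take $x_j$ so small that $x_j^5\le\eps_j\le1/j$ and, for
$|\zeta|\le x_j^{1/2}$,
\begin{equation}\label{Wloc}
\Big|\,\eps_j^{-1}|W|-(f/x_j)^3\,|\zeta/x_j-i|\,\Big|\le j^{-1}(f/x_j)^3\big(1+|\zeta|/x_j\big).
\end{equation}
Put $y+ix=\zeta/x_j$. Let $x_jy'$ be linear coordinates on the torus which are $\bar h$-orthonormal
over $w_j$, and let $o_j=(1,0,0)$. We have $\Lambda(w_j)=1$ and
$f=\mathrm{Im}\,\zeta+O_j(|\zeta|^2)$. So, if the $x_j$ are small enough, the charts exhaust $\Hy$, the
metric converges as stated, and $f/x_j\to x$. Together with \eqref{Wloc}, this proves (a).

At distance $r$ from $o_j$ we have $f\le2x_je^{1.1r}$. Hence the $\bar h$-distance from $o_j$ is at most
$2x_je^{1.1r}$, and $|\zeta|\le4x_je^{1.1r}$. If $|\zeta|\le x_j^{1/2}$, then \eqref{Wloc} gives
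$|W|\le C\eps_je^{4.4r}$. Otherwise $e^{11r}\ge4^{-10}x_j^{-5}\ge4^{-10}\eps_j^{-1}$, while $|W|\le1$.
This proves (b).

Finally, $|Z_1(o_j)|\to2$, so the $\bar h$-distance from $o_j$ to $\gamma o_j$ is bounded below. Hence
$1.1\,d(o_j,\gamma o_j)\ge\log(1/x_j)-C_\gamma\ge\frac15\log(1/\eps_j)-C_\gamma$, which gives (c).
\end{proof}

\section{Non-compactness of the set of solutions}\label{s:main}

In this section $n\ge73$, that is, $a\ge74$, and $(Y,h)$ is the manifold of Proposition~\ref{P-Y}. It
is complete, simply connected and negatively curved, so all its exponential maps are diffeomorphisms.

\medskip
\noindent{\bf Notation}. We put $b=2a$. On $H^1(Y)$, and also on $H^1(\Hy)$, we use
$$\|u\|^2=\int|du|^2+a(a-3)u^2,\qquad J(u)=\frac12\|u\|^2-\frac{a(a-1)}{p+1}\int u_+^{p+1}.$$
The non-zero critical points of $J$ are positive solutions of \eqref{eqY}. If $r$ is the distance from
a given centre, we write
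$$z=\tanh^2(r/2),\qquad U=(1-z)^a=\cosh^{-2a}(r/2).$$
In the ball model of $\Hy$, with coordinate $X\in\R^4$ and centre $0$, we have $z=|X|^2$.

\begin{lemma}\label{L-bubble}
On $\Hy$, the function $U$ solves \eqref{eqY}. The kernel of $J''(U)$ in $H^1(\Hy)$ is spanned by the
functions $X_lU$, $l=1,\dots,4$, which are multiples of the derivatives of $U$ with respect to its
centre.
\end{lemma}

\begin{proof}
The hyperbolic Laplacian is $\frac14(1-z)^2\Delta_0+(1-z)X\cdot\nabla$, where $\Delta_0$ is the
Euclidean one. Hence $L(U\varphi)=(1-z)U\,\mathcal D\varphi$, where
$$\mathcal D=a(a-1)+(a-1)X\cdot\nabla-\tfrac14(1-z)\Delta_0 .$$
Taking $\varphi=1$ gives the first claim. The operator $\mathcal D$ does not raise the degree of a
polynomial, and it is symmetric for the measure $(1-z)^{2a-3}dX$. So it has a complete orthogonal
system of polynomial eigenfunctions. If the leading term is $z^m$ times a harmonic polynomial of
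degree $k$, the eigenvalue is $(a-1+m)(a+m+k)$. An element $U\varphi$ of the kernel of $J''(U)$
satisfies $\mathcal D\varphi=(a-1)(a+1)\varphi$. So $\varphi$ is orthogonal to all the eigenfunctions
except those with $(m,k)=(0,1)$.
\end{proof}

The function $U$ on $\Hy$ corresponds to the standard sphere with $v=1$. We put $J_0=J(U)$.

Let $K$ be a compact subset of the half-plane $\{(x,y):x>0\}$. Let $K_j\subset Y$ be the union of the
$T^2$-orbits whose coordinates $(x,y)$ in the $j$-th chart lie in $K$. Fix a cut-off function $\chi$,
equal to $1$ on $(-\infty,-1]$ and to $0$ on $[0,\infty)$. For $o\in K_j$, set
$$U_o=\chi(r-R_j)\,U(r),\qquad r=d(o,\cdot),\qquad R_j=\tfrac1{12}\log(1/\eps_j).$$
For $o\in\Hy$ define
\begin{equation}\label{defF}
\mathcal F(o)=\sum_{\nu=b}^\infty\frac1{(\nu+1)(\nu+2)}\int_{\Hy}
\frac{x^6\big((x-1)^2+y^2\big)}{\cosh^{2\nu}(d(o,\cdot)/2)}\,dvol .
\end{equation}
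This depends only on the coordinates $(x,y)$ of $o$.

\begin{lemma}\label{L-energy}
There is $c>0$ such that, uniformly for $o\in K_j$ as $j\to\infty$,
$$\|J'(U_o)\|=O(\eps_j^2),\qquad \eps_j^{-2}\big(J(U_o)-J_0\big)+c\,\mathcal F(o)\longrightarrow0 .$$
\end{lemma}

\begin{proof}
On the geodesic spheres centred at $o$, write the Hessian of $r$ as $\coth r\cdot Id+A$. Put
$m=tr\,A$ and $E=W(\cdot,\partial_r)\partial_r$. Since $h$ is Einstein, the Riccati equation and its
trace are
\begin{equation}\label{ric}
A'+2\coth r\,A+A^2+E=0,\qquad (m\sinh^2r)'=-|A|^2\sinh^2r .
\end{equation}
By Hessian comparison, the operator norm of $A$ is at most $1$. So \eqref{ric} gives $|A|'\le|E|$.
Using Proposition~\ref{P-Y}(b) and the $T^2$ symmetry, we get
\begin{equation}\label{Am}
|A|\le C\eps_je^{11r},\qquad -C\eps_j^2e^{22r}\le m\le0 .
\end{equation}
The volume element is $\exp(\int_0^rm)\sinh^3r\,dr\,d\omega$, where $d\omega$ is that of $S^3$.

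For the function $U(r)$ on $Y$ we have $LU-a(a-1)U^p=-mU'$. Since $2a-3>44$, the $L^2$ norm of this
error is $O(\eps_j^2)$. The cut-off changes the error in $L^2$, and also the energy, by
$O(e^{-(a-3/2)R_j})=O(\eps_j^6)$. This proves the first estimate.

For the second, it suffices to consider a sequence $o\in K_j$ which converges in the charts, and we
may pass to subsequences. The tensors $\eps_j^{-1}W$ are locally bounded, and they satisfy the
elliptic system $\delta W=0$. So they converge locally uniformly to a tensor $W_\infty$ on $\Hy$ with
$$W_\infty^+=0,\qquad\delta W_\infty=0,\qquad |W_\infty|^2=x^6\big((x-1)^2+y^2\big).$$
By \eqref{ric}, in parallel frames along the geodesics from $o$,
$$\eps_j^{-1}A\longrightarrow A_\infty=-\sinh^{-2}r\int_0^rE_\infty\sinh^2s\,ds,\qquad
E_\infty=W_\infty(\cdot,\partial_r)\partial_r .$$
Let $e(r)=\frac12\big(U'^2+a(a-3)U^2\big)-\frac{a(a-1)}{p+1}U^{p+1}$, and set
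$$D(r)=\int_r^\infty e(s)\sinh^3s\,ds,\qquad \Psi(r)=\int_r^\infty D(s)\sinh^{-2}s\,ds .$$
Up to $O(\eps_j^6)$, the difference $J(U_o)-J_0$ is the integral of
$e(r)\big(\exp(\int_0^rm)-1\big)\sinh^3r$ with respect to $dr\,d\omega$. We apply dominated convergence,
which is justified by \eqref{Am}, and then the second equation in \eqref{ric}. Changing the order of
integration twice, we obtain
\begin{equation}\label{lim}
\eps_j^{-2}\big(J(U_o)-J_0\big)\longrightarrow
-\int_{S^3}\int_0^\infty\Psi\,|A_\infty|^2\sinh^2r\,dr\,d\omega .
\end{equation}

To evaluate \eqref{lim}, we use the ball model centred at the limit of $o$. The normalized coordinate
frame is parallel along the rays from $0$. By the conformal covariance of the equation
$\delta W_\infty=0$, the components of $W_\infty$ in this frame are $\frac18(1-z)^3\phi$, where $\phi$
is a divergence-free anti-self-dual Weyl tensor on the Euclidean ball. The components of $\phi$ are
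harmonic. Thus $\phi=\sum_k\phi_k$, with $\phi_k$ homogeneous of degree $k$, and the $\phi_k$ are
mutually orthogonal in $L^2(S^3)$.

We have $\frac18(1-z)^3\sinh^2r\,dr=|X|^2d|X|$. Therefore, in the direction $\omega\in S^3$,
$$A_\infty=-\sinh^{-2}r\sum_k\frac{|X|^{k+3}}{k+3}\,\phi_k(\omega)(\cdot,\omega)\omega .$$
The map $\phi\mapsto\phi(\cdot,\omega)\omega$ is an isometry on anti-self-dual Weyl tensors, up to a
fixed factor. Hence the double integral in \eqref{lim} is a positive constant times
$\sum_kc_k\|\phi_k\|^2_{L^2(S^3)}$, where
$$c_k=\frac1{(k+3)^2}\int_0^\infty\Psi\,\frac{z^{k+3}}{\sinh^2r}\,dr .$$
Since $\sinh^3r\,dr=8z(1-z)^{-4}dz$, one checks by differentiation that
$$D=2a(1-z)^{b-3}B(z),\qquad B(z)=2z^2+\frac{z(1-z)}{b+1}+\frac{(1-z)^2}{b^2-1}.$$
An integration by parts, with $\sinh^{-2}r\,dr=\frac14(1-z)z^{-3/2}dz$, gives
$$c_k=\frac{a}{4(k+3)^2(2k+5)(2k+7)}\int_0^1z^{k+1}(1-z)^{b-2}B(z)\big(2+(2k+5)(1-z)\big)dz .$$
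By Euler's Beta integral, the last integral is $(2k+5)(k+1)!\,\Gamma(b-1)/\Gamma(k+b+4)$ times
\begin{multline*}
2(k+b+3)\Big(k+3-\frac1{b+1}\Big)+2(k+2)(k+3)(b-1)+(k+2)\frac{b(b-1)}{b+1}+b\\
=b(k+3)(2k+7).
\end{multline*}
Thus
\begin{equation}\label{ck}
c_k=\frac{ab\,\Gamma(b-1)}4\cdot\frac{(k+1)!}{(k+3)\,\Gamma(k+b+4)} .
\end{equation}
On the other hand,
$$\int_{\Hy}|W_\infty|^2(1-z)^\nu dvol
=\frac18\sum_k\frac{(k+1)!\,\Gamma(\nu+3)}{\Gamma(k+\nu+5)}\,\|\phi_k\|_{L^2(S^3)}^2 .$$
We divide by $(\nu+1)(\nu+2)$ and sum over $\nu\ge b$, using the telescoping series
\begin{equation}\label{tele}
\sum_{\nu=b}^\infty\frac{\Gamma(\nu-s)}{\Gamma(\nu-s+l+1)}=\frac{\Gamma(b-s)}{l\,\Gamma(b-s+l)}
\end{equation}
with $s=-1$ and $l=k+3$. By \eqref{ck}, the result is a positive multiple of
$\sum_kc_k\|\phi_k\|^2_{L^2(S^3)}$. By \eqref{defF}, it is equal to $\mathcal F$.
\end{proof}

\begin{lemma}\label{L-min}
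The function $\mathcal F(x,y)$ has a strict local minimum.
\end{lemma}

\begin{proof}
Translations and dilations show that
$$\mathcal F(x,y)=16\pi^2x^6\big(M_0(1+y^2)-2M_1x+M_2x^2\big).$$
Here $16\pi^2M_0$, $16\pi^2M_1$ and $16\pi^2M_2$ are given by \eqref{defF} with $o=(1,0,0)$ and with
the numerator replaced by $x^6$, $x^7$ and $x^6(x^2+y^2)$, respectively. For this centre,
$\cosh^{-2}(d/2)=4x/((1+x)^2+y^2+|y'|^2)$. Integrating first over $(y,y')\in\R^3$ and then over $x$, we
find
\begin{align*}
\int\frac{x^s\,dvol}{\cosh^{2\nu}(d/2)}&=16\pi^2\,\frac{\Gamma(\nu+s-3)\Gamma(\nu-s)}
{\Gamma(\nu)\Gamma(\nu-1)},\\
\int\frac{x^6y^2\,dvol}{\cosh^{2\nu}(d/2)}&=16\pi^2(2\nu-4)\,\frac{\Gamma(\nu+3)\Gamma(\nu-8)}
{\Gamma(\nu)\Gamma(\nu-1)} .
\end{align*}
Hence $M_l=\sum_{\nu\ge b}q_l(\nu)\,\Gamma(\nu-6-l)/\Gamma(\nu-1)$, where
\begin{align*}
q_0&=\nu=(\nu-2)+2,\\
q_1&=\nu(\nu+3)=(\nu-2)(\nu-3)+8(\nu-2)+10,\\
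q_2&=\nu(\nu+1)(\nu+8)=(\nu-2)(\nu-3)(\nu-4)+18(\nu-2)(\nu-3)+72(\nu-2)+60 .
\end{align*}
By \eqref{tele},
\begin{gather*}
M_0=\frac{\Gamma(b-6)}{\Gamma(b-2)}\,\frac{2b-3}6,\qquad
M_1=\frac{\Gamma(b-7)}{\Gamma(b-2)}\,\frac{b(b-1)}3,\\
M_2=\frac{\Gamma(b-8)}{\Gamma(b-2)}\,\frac{10b^3+15b^2-43b+24}{30}.
\end{gather*}
The derivative of $\mathcal F(x,0)$ is a positive multiple of $3M_0-7M_1x+4M_2x^2$. This polynomial has
two distinct positive roots if $49M_1^2>48M_0M_2$, that is, if
\begin{multline*}
245b^2(b-1)^2(b-8)-12(b-7)(2b-3)(10b^3+15b^2-43b+24)\\
=b^3(5b^2-770b+5737)-15088b^2+15732b-6048
\end{multline*}
is positive. For $b\ge148$ we have $5b^2-770b+5737\ge1297$, so the condition holds. The larger root is
a strict local minimum of $\mathcal F(x,0)$. Since $\mathcal F(x,y)>\mathcal F(x,0)$ for $y\ne0$, it
gives a strict local minimum of $\mathcal F$.
\end{proof}

We now take for $K$ a closed disc around this point, so small that
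$\min_{\partial K}\mathcal F>\min_K\mathcal F$.

\begin{prop}\label{P-sol}
Let $N\ge1$, and let $\mathbb Z_N$ act on $Y$ by rotating $Z_1$. For all large $j$ there are a point
$o\in K_j$ and a positive solution $u_j\in H^1(Y)$ of \eqref{eqY} such that
$$\Big\|u_j-\sum_{\gamma\in\mathbb Z_N}U_{\gamma o}\Big\|=O(\eps_j^2).$$
\end{prop}

\begin{proof}
We work in the space $\mathcal H$ of $\mathbb Z_N$-invariant functions in $H^1(Y)$. A critical point of
$J|_{\mathcal H}$ is a critical point of $J$. For $o\in K_j$ put $\mathcal U_o=\sum_\gamma U_{\gamma o}$.
Since $2R_j=\frac16\log(1/\eps_j)$ and $\frac16<0.18$, Proposition~\ref{P-Y}(c) shows that the summands
have disjoint supports for large $j$. So $J(\mathcal U_o)=NJ(U_o)$ and
$\|J'(\mathcal U_o)\|=O(\eps_j^2)$.

Fix a smooth function $\chi_0\ge0$, $\chi_0\ne0$, with support in $(0,1)$. Let
$\varphi_1,\dots,\varphi_4\in\mathcal H$ be the symmetrizations under $\mathbb Z_N$ of the components of
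$\chi_0(r)\exp_o^{-1}$ in an orthonormal basis of $T_oY$. Consider the operator
$$\mathcal H\times\R^4\to\mathcal H^*\times\R^4,\qquad
(\upsilon,c)\mapsto\Big(J''(\mathcal U_o)\upsilon-\sum c_l\varphi_l,\ \
\big({\textstyle\int}\upsilon\varphi_l\big)_l\Big).$$
It is Fredholm of index zero, because $\mathcal U_o$ has compact support. We claim that, for large $j$,
it has an inverse bounded uniformly in $j$ and $o$.

Otherwise there are pairs $(\upsilon_j,c^j)$ of norm one whose images tend to zero. Around $o$, a
subsequence converges weakly to a pair $(\upsilon,c)$ on $\Hy$ with $\upsilon\in H^1(\Hy)$,
$J''(U)\upsilon=\sum c_l\varphi_l$ and $\int\upsilon\varphi_l=0$. On $\Hy$ the matrix
$\int\varphi_lX_{l'}U$ is a positive multiple of the identity. Pairing the equation with $X_{l'}U$ gives
$c=0$, and then Lemma~\ref{L-bubble} gives $\upsilon=0$. Since $U^{p-1}\to0$ as $r\to\infty$, Rellich's
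theorem and the symmetry give $\int\mathcal U_o^{p-1}\upsilon_j^2\to0$. Testing the equation with
$\upsilon_j$, we get $\|\upsilon_j\|\to0$. This contradiction proves the claim.

By the H\"older and Sobolev inequalities, $J$ is of class $C^2$ and
$\|J''(u+\upsilon)-J''(u)\|\le C\|\upsilon\|^{p-1}$. The contraction principle and the implicit function
theorem now give a unique small solution $(\upsilon_o,c_o)$ of
\begin{equation}\label{LS}
J'(\mathcal U_o+\upsilon_o)=\sum c_{o,l}\,\varphi_l,\qquad\int\upsilon_o\varphi_l=0 .
\end{equation}
The function $\upsilon_o$ does not depend on the basis of $T_oY$, it is $C^1$ in $o$, and
$\|\upsilon_o\|=O(\eps_j^2)$. By Taylor's formula and Lemma~\ref{L-energy},
$$\tilde J(o):=J(\mathcal U_o+\upsilon_o)=J(\mathcal U_o)+O(\eps_j^4)
=NJ_0-Nc\,\eps_j^2\big(\mathcal F(o)+\epsilon_j(o)\big),$$
where $\epsilon_j\to0$ uniformly on the compact set $K_j$. By the choice of $K$, for large $j$ the
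maximum of $\tilde J$ is attained at an interior point $o$ of $K_j$.

Differentiate at this point in normal coordinates, using the radially parallel frame for the
$\varphi_l$. By \eqref{LS},
$$0=\partial_{l'}\tilde J=\sum_lc_{o,l}\Big(\int\varphi_l\,\partial_{l'}\mathcal U_o
-\int\upsilon_o\,\partial_{l'}\varphi_l\Big).$$
The integrals are taken over unit balls, on which $h$ converges to the hyperbolic metric. So the
matrix in brackets tends to a non-zero multiple of the identity. Hence $c_o=0$, and
$u_j=\mathcal U_o+\upsilon_o$ is a non-zero critical point of $J$.
\end{proof}

\begin{thrm}\label{main_thrm}
Let $n\ge73$. Every $C^\infty$ neighbourhood of the standard QC structure on $S^{4n+3}$ contains a
smooth QC structure $\eta$ with the following properties.
\begin{enumerate}[(i)]
\item For each integer $N\ge1$ there is a sequence of smooth positive solutions $v_j$ of the QC Yamabe
equation \eqref{yamabe} such that $\max v_j\to\infty$ and the volume of $v_j^{1/(n+1)}\eta$ tends to $N$
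times the volume of the standard sphere.
\item $(S^{4n+3},\eta)$ is not QC conformally equivalent to the standard sphere.
\end{enumerate}
\end{thrm}

\begin{proof}
Take $V$ as in Proposition~\ref{P-Y}, and define $(M,\eta)$ by \eqref{defM}. By Lemmas~\ref{L-join} and
\ref{L-smooth}, this is a smooth QC manifold. As $V\to0$, the hypersurface $M$ tends in $C^\infty$ to
$\{|Z|^2/4+|q|^2=1\}$, and $\eta$ tends to the standard form, provided that the triple $I_s$ is chosen
to depend continuously on $\bar h$. Radial projection therefore identifies $(M,\eta)$ with a QC
structure on $S^{4n+3}$ in the given neighbourhood.

Let $u_j$ be the solutions of Proposition~\ref{P-sol}. By Lemma~\ref{L-lift}, the functions
$v_j=f^{-a}u_j$ are smooth positive solutions of \eqref{yamabe} on $M$. The corresponding volumes are
$$c_n\int_Yu_j^{p+1}\longrightarrow N\,c_n\int_{\Hy}U^{p+1},$$
and $c_n\int_{\Hy}U^{p+1}$ is the volume of the standard sphere. On the unit ball around the point
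$o\in K_j$, the $L^2$ norm of $u_j$ is bounded below, while $f$ tends to zero uniformly. Hence
$\max v_j\to\infty$. This proves (i).

By the theorem of \cite{IMV3} recalled in Section~\ref{s:review}, all solutions of \eqref{yamabe} on the
standard sphere have the same volume. So (ii) follows from (i).
\end{proof}

Integrating \eqref{yamabe} against $v$ shows that the volume of $v^{1/a}\eta$ is bounded by a constant
times the squared Folland--Stein norm of $v$. Since the volume is invariant under automorphisms,
Theorem~\ref{main_thrm} has the following consequence.

\begin{cor}
For $n\ge73$ there is a smooth QC structure on $S^{4n+3}$ whose conformal class contains infinitely
many pairwise non-isomorphic structures of QC scalar curvature $16n(n+2)$. The set of solutions of its
Yamabe equation is unbounded both in $C^0$ and in the Folland--Stein space, even modulo QC
automorphisms.
\end{cor}

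\end{document}
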